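\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}

\title[Motivic zeta functions and weights]
{Motivic zeta functions of real weighted homogeneous polynomials and their weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the motivic zeta functions of a real weighted homogeneous polynomial with an isolated singularity determine its weights if its multiplicity is at least $C(\log\log(\sigma+3))^2$. Here $\sigma$ is the sum of the normalised weights and $C$ is an absolute constant. The number of variables is arbitrary, and neither convenience nor non-degeneracy is assumed. The bound is optimal up to the value of the exponent $2$. In three variables, we show that the weights are always determined, apart from exactly one pair of weight systems.
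\end{abstract}
\maketitle

A basic test for an invariant of singularities is whether it detects the weights of a weighted homogeneous polynomial. We normalise the weighted degree to be $1$, so that the weights of $f$ are positive rational numbers $q_1,\dots,q_n$ with
$$
f(t^{q_1}x_1,\dots,t^{q_n}x_n)=t\,f(x_1,\dots,x_n)\quad\textrm{for } t>0,
$$
and we write $\sigma=q_1+\dots+q_n$. This paper examines how far the real motivic zeta functions pass this test when $f$ has an isolated singularity.

Over the complex numbers, the weights are analytic invariants by a theorem of K.~Saito \cite{Saito}. They are topological invariants in two variables, by E.~Yoshinaga and M.~Suzuki \cite{YS}, and in three variables, by O.~Saeki \cite{Saeki}.

Over the real numbers, T.~Fukui \cite{Fukui} and S.~Koike and A.~Parusi\'nski \cite{KP} raised the corresponding question for the blow-analytic equivalence of T.-C.~Kuo \cite{Kuo}, and O.~M.~Abderrahmane \cite{Ould} treated the case of two variables. G.~Fichou \cite{Fichou} introduced zeta functions based on the virtual Poincar\'e polynomial, which are invariants of blow-Nash equivalence. Fichou and Fukui \cite{FF} proved that they determine the weights of a convenient non-degenerate weighted homogeneous polynomial in three variables. J.-B.~Campesato \cite{Cam2} extended this to any number of variables, under the same two hypotheses. Convenience is a strong restriction: it forces every weight to be the inverse of an integer, and both proofs rely on this.

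We remove both hypotheses. We only assume that the origin is an isolated critical point in $\RR^n$, and we allow complex critical points elsewhere. Our main result, Theorem \ref{main}, says that the zeta functions, together with the weights larger than
$$
\frac{c}{(\log\log(\sigma+3))^2},
$$
determine all the weights. The constant $c>0$ is absolute. Hence the zeta functions alone determine the weights as soon as the multiplicity is at least $C(\log\log(\sigma+3))^2$ (Corollary \ref{mult}). Since $\sigma\le n/2$, this threshold is $O((\log\log n)^2)$. In the range $\sigma\le1$, which is the main case of \cite{FF}, it does not depend on $n$ at all.

A condition of this size cannot be avoided. Theorem \ref{sharp} shows that both statements become false if the exponent $2$ is replaced by any number smaller than $1$. We do not determine the best exponent, which lies between $1$ and $2$.

In three variables we obtain a complete answer. By Theorem \ref{three}, two polynomials with the same zeta functions have the same weights, unless their weights are
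$$
\bigl(\tfrac19,\tfrac13,\tfrac49\bigr)\quad\textrm{and}\quad\bigl(\tfrac29,\tfrac13,\tfrac13\bigr),
$$
and this exception does occur. The method also recovers the theorems of \cite{FF} and \cite{Cam2}, under weaker hypotheses (Theorem \ref{unit}).

The proofs start from a closed formula for the zeta functions (Proposition \ref{formula}). It extends the computation of \cite[Section 4]{Cam2}; related formulae in the complex and $p$-adic settings are given in \cite{BBV} and \cite{NY}. The formula yields the sums $\sum_i\lfloor kq_i\rfloor$, suitably symmetrised, except at certain integers $k$ where the relevant coefficients vanish. These \textit{silent} integers are the main difficulty, for they may have density close to $1$. We use the non-vanishing of $L(1,\chi)$, as in the work of N.~Koblitz and D.~Rohrlich \cite{KR} and N.~Aoki \cite{Aoki} on Fermat varieties, to turn a difference between two weight systems into a linear relation between roots of unity. The central step, Proposition \ref{short}, shows that such a relation must be extremely long if it is confined to a short arc of the circle. The idea of slicing a relation along one prime at a time comes from H.~B.~Mann \cite{Mann} and J.~H.~Conway and A.~J.~Jones \cite{CJ}.

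\medskip
\noindent{\bf Notation:}
We write $\NN^*$ for the set of positive integers, $\ee(x)=\exp(2\pi ix)$, and $\|x\|$ for the distance from $x$ to $\ZZ$. We set $B(x)=x-\lfloor x\rfloor-\frac12$ for $x\notin\ZZ$ and $B(x)=0$ for $x\in\ZZ$, so that $B$ is an odd function on $\RR/\ZZ$. The \textit{order} of a rational number is its order in $\QQ/\ZZ$, that is, its denominator. Weights are counted with repetitions and compared up to permutation.

\section{Measure of arc spaces}

This section fixes the invariants and rewrites them in a form suited to our computation.

\subsection{The virtual Poincar\'e polynomial}\label{virt}

C.~McCrory and A.~Parusi\'nski \cite{MP1} attach a polynomial $\beta(X)\in\ZZ[u]$ to every Zariski constructible real set $X$. We use the following properties.
\begin{itemize}
\item $\beta$ is additive on disjoint unions and multiplicative on products, and $\beta(\RR)=u$.
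\item If $X\ne\emptyset$, then the leading coefficient of $\beta(X)$ is positive.
\item The value of $\beta(X)$ at $u=-1$ is the Euler characteristic with compact supports $\chi_c(X)$.
\item If there is a bijection $X\to Y$ with Zariski constructible graph, then $\beta(X)=\beta(Y)$.
\end{itemize}
The last property is a special case of the invariance of $\beta$ under bijections with $\mathcal{AS}$ graph \cite{MP2}; see also \cite[Section 2.2]{Cam2}.

\subsection{Zeta functions}

Let $f:(\RR^n,0)\to(\RR,0)$ be a polynomial function germ and let $k\in\NN^*$. Consider the formal arcs $\gamma:(\RR,0)\to(\RR^n,0)$ such that
$$
f(\gamma(t))\equiv at^k \mod t^{k+1}
$$
for some $a\in\RR$. The conditions $a\ne0$, $a=\pm1$ and $a=0$ define sets of arcs $\mathcal A_k(f)$, $\mathcal A_k^\pm(f)$ and $\mathcal J_k(f)$ respectively. They only involve the $k$-jet of $\gamma$. The measure $\beta$ of such a set is $u^{-nk}$ times the virtual Poincar\'e polynomial of the corresponding set of $k$-jets. The \textbf{zeta functions} of $f$ are the three series
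$$
Z(f)=\sum_{k\ge1}\beta(\mathcal A_k(f))\,t^k,\qquad
Z^\pm(f)=\sum_{k\ge1}\beta(\mathcal A^\pm_k(f))\,t^k .
$$
The order of $Z(f)$ is the multiplicity of $f$. The zeta functions are invariants of the blow-Nash equivalence of \cite{Fichou}, which coincides with arc-analytic equivalence \cite{Cam1}. All the results of section \ref{reco} therefore apply to blow-Nash equivalent polynomials.

Following the idea of the modified zeta functions of \cite{KP,Cam1}, we consider the triple $\xi_k(f)=(\xi_k^0,\xi_k^+,\xi_k^-)$ defined by
$$
\xi_k^0=(u-1)\beta(\mathcal J_k(f))-\beta(\mathcal A_k(f)),\qquad
\xi_k^\pm=\beta(\mathcal J_k(f))-\beta(\mathcal A_k^\pm(f)).
$$
We have $\beta(\mathcal J_k)=\beta(\mathcal J_{k-1})-\beta(\mathcal A_k)$, where $\beta(\mathcal J_0)=1$, and so $\xi_k^0=u\beta(\mathcal J_k)-\beta(\mathcal J_{k-1})$. Thus the zeta functions and the sequence $(\xi_k(f))_{k\ge1}$ determine each other.

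\section{Arc spaces and weights}

We now compute $\xi_k(f)$ for a weighted homogeneous polynomial, and extract from it numerical information on the weights.

\subsection{Weighted homogeneous singularities}

\begin{defn}
A \textbf{weighted homogeneous singularity} is a weighted homogeneous polynomial $f\in\RR[x_1,\dots,x_n]$, with weights $q_1,\dots,q_n$ in $(0,\frac12]$, for which the origin is an isolated critical point in $\RR^n$.
\end{defn}

By homogeneity, the origin is then the only real critical point.

\begin{lem}\label{parent}
Let $m$ be the multiplicity of $f$. For each $i$ there are an index $j$, possibly equal to $i$, and an integer $b\ge m-1\ge 1$ such that $bq_i+q_j=1$. In particular $q_i<1/(m-1)$.
\end{lem}

\begin{proof}
Some derivative $\partial f/\partial x_j$ is not identically zero on the $x_i$-axis. Hence $f$ contains a monomial $x_i^bx_j$.
\end{proof}

We call such a weight $q_j$ a \textbf{parent} of $q_i$.

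\begin{rem}\label{conv}
The inequality $q_i\le\frac12$ is the usual normalisation. The proof above shows that it is automatic when $m\ge3$. The singular convenient non-degenerate polynomials of \cite{FF,Cam2} satisfy our definition. Indeed, their weights are inverses of integers $\ge2$. Moreover, their restriction to any non-zero coordinate subspace is the polynomial of a compact face of the Newton polyhedron, so it has no critical point in the corresponding torus.
\end{rem}

For $k\in\NN^*$ we put
$$
V_k=\{x\in\RR^n: x_i=0\textrm{ whenever }kq_i\notin\ZZ\},\qquad n_k=\dim V_k,\qquad f_k=f|_{V_k},
$$
and
$$
S_f(k)=\sum_{i=1}^n\lfloor kq_i\rfloor,\qquad D_f(k)=\sum_{i=1}^nB(kq_i).
$$
These quantities are related by
\begin{equation}\label{SD}
S_f(k)=k\sigma-D_f(k)-\tfrac12(n-n_k).
\end{equation}

\subsection{Computation of the zeta functions}

\begin{prop}\label{formula}
Let $f$ be a weighted homogeneous singularity and let $k\in\NN^*$. Then
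\begin{align*}
\xi_k^0&=u^{-S_f(k)}\bigl(u\,\beta(f_k^{-1}(0))-u^{n_k}\bigr),\\
\xi_k^\pm&=u^{-S_f(k)}\bigl(\beta(f_k^{-1}(0))-\beta(f_k^{-1}(\pm1))\bigr).
\end{align*}
In particular $\xi_k(f)=u^{-S_f(k)}(u-1,1,1)$ if $V_k=0$.
\end{prop}

\begin{proof}
Write a $k$-jet as $\gamma_i(t)=\sum_{l=1}^k\gamma_{i,l}t^l$, and set $\lambda=\min_i(\ord\gamma_i)/q_i$.

Consider first the jets with $\lambda\ge k$. The coefficients $\gamma_{i,l}$ with $l<kq_i$ vanish. Those with $l=kq_i$ form a point $v\in V_k$, and the remaining $nk-S_f(k)$ are free. We have $f(\gamma(t))\equiv f_k(v)t^k$ modulo $t^{k+1}$. Hence these jets contribute exactly the stated expressions.

It remains to see that the jets with $\lambda<k$ contribute nothing. For such a jet, let $v_i=\gamma_{i,\lambda q_i}$ if $\lambda q_i\in\ZZ$, and $v_i=0$ otherwise. Then $v\ne0$, so there is a smallest index $j$ with $\partial_jf(v)\ne0$. The polynomial $\partial_jf$ has weighted degree $1-q_j$, so
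$$
\partial_jf(\gamma(t))=\partial_jf(v)\,t^{\lambda(1-q_j)}+\textrm{higher order terms}.
$$
It follows that $l=k-\lambda(1-q_j)$ is an integer, and $\lambda q_j<l\le k$.

Replace $\gamma_j$ by $\gamma_j+st^l$, where $s\in\RR$. This does not affect $\lambda$, $v$ or $j$. In the Taylor expansion of $f\circ\gamma$ with respect to $s$, the coefficient of $s^r$ has order at least
$$
rl+\lambda(1-rq_j)=k+(r-1)(l-\lambda q_j),
$$
which exceeds $k$ for $r\ge2$. So $f\circ\gamma$ changes by $s\,\partial_jf(v)t^k$ modulo $t^{k+1}$.

Let $T$ be the constructible set of jets with given $\lambda<k$ and given $j$ which satisfy $f\circ\gamma\equiv0$ modulo $t^k$. We have shown that $T\simeq T_0\times\RR$, where the second coordinate is the coefficient of $t^k$ in $f\circ\gamma$. Therefore $T$ contributes zero to $\xi_k^0$ and to $\xi_k^\pm$. There are finitely many such sets $T$, and the result follows.
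\end{proof}

\subsection{Silent integers}

\begin{defn}
An integer $k\in\NN^*$ is \textbf{silent} for $f$ if $\xi_k(f)=(0,0,0)$.
\end{defn}

\begin{exam}\label{oddpower}
Suppose that $f=z^p+h(x)$ with $p$ odd, and that $p\mid k$. Every fibre of $f_k$ projects bijectively onto the hyperplane $\{z=0\}$ of $V_k$, so its virtual Poincar\'e polynomial is $u^{n_k-1}$. Hence $k$ is silent. This effect of odd powers is familiar from the Thom--Sebastiani formulae of \cite{KP,Cam1}.
\end{exam}

\begin{lem}\label{silent}
Let $k$ be silent for a weighted homogeneous singularity $f$.
\begin{enumerate}
\item Some weight of $f$ has odd order dividing $k$.
\item If $n_k\le2$, then $f$ has a weight $1/a$, where $a$ is an odd divisor of $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\chi_l=\chi_c(f_l^{-1}(0))-\chi_c(f_l^{-1}(1))$. For $l$ even, the involution $x_i\mapsto(-1)^{lq_i}x_i$ of $V_l$ preserves $f_l$, and its fixed locus is $V_{l/2}$. Hence $\chi_l\equiv\chi_{l/2}$ modulo $2$. Let $k'$ be the odd part of $k$. Since $\chi_k=0$, the number $\chi_{k'}$ is even. It would be $1$ if $V_{k'}$ were zero. This proves (1).

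If $n_{k'}=1$, let $x_i$ be the coordinate on $V_{k'}$. In Lemma \ref{parent} we have $k'q_j\in\ZZ$, so $j=i$. Thus $q_i$ is the inverse of a divisor of $k'$.

If $n_{k'}=n_k=2$, then $V_k=V_{k'}$, and $\xi_k^0=0$ gives $\beta(f_k^{-1}(0))=u$. If $f_k^{-1}(0)$ contained both axes, their complement in it would have virtual Poincar\'e polynomial $1-u$, which is impossible. So $f_k$ contains a pure power $x_i^a$, and $a$ divides $k'$.
\end{proof}

\begin{prop}\label{data}
Let $f$ and $g$ be weighted homogeneous singularities with the same zeta functions. Then they have the same number of variables, the same sum of weights, the same multiplicity and the same silent integers. Moreover $D_f(k)=D_g(k)$ for every $k$ which is not silent.
\end{prop}

\begin{proof}
The claims on the multiplicity and on the silent integers are clear. Let $d$ be a common denominator of all the weights, and suppose that $k$ is not silent. If $k'\equiv\pm k$ modulo $d$, then $V_{k'}=V_k$, so Proposition \ref{formula} gives
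$$
\xi_{k'}(f)=u^{S_f(k)-S_f(k')}\,\xi_k(f).
$$
The same holds for $g$. Hence $S_f(k')-S_f(k)=S_g(k')-S_g(k)$.

The integer $1$ is not silent. Taking $k=1$ and $k'=1+d$, we see that the sums of the weights agree. For $k'\equiv-k$, formula \eqref{SD} gives
$$
S_f(k')-S_f(k)=(k'-k)\sigma+2D_f(k),
$$
so $D_f(k)=D_g(k)$. Finally, $D_f(1)=\sigma-n/2$ determines $n$.
\end{proof}

\section{Estimate of relations}

This section is the arithmetic part of the paper. We attach a relation to any two different weight systems with the same zeta functions. We then bound from below the size of a relation supported in a short arc.

\subsection{Relations}

\begin{defn}
Let $P$ be a finite set of odd primes and let $X\subset\RR/\ZZ$. A \textbf{$P$-box} in $X$ is a family of points $x+\sum_{p\in I}t_p$ of $X$, indexed by the subsets $I\subset P$, where $t_p\in\frac1p\ZZ/\ZZ$. A function $F:X\to\CC$ is a \textbf{$P$-relation} if
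$$
\sum_{I\subset P}(-1)^{|I|}F\Bigl(x+\sum_{p\in I}t_p\Bigr)=0
$$
for every $P$-box in $X$.
\end{defn}

Thus an $\emptyset$-relation is zero, and a $\{p\}$-relation is constant on the intersection of $X$ with each coset of $\frac1p\ZZ/\ZZ$. The restriction of a $P$-relation to a subset is again a $P$-relation. We write $H_P=\bigoplus_{p\in P}\frac1p\ZZ/\ZZ\subset\RR/\ZZ$.

Let $U_N\subset\QQ/\ZZ$ be the set of points of order $N$. Suppose that the primes in $P$ divide $N$, and let $x\in U_N$. The primary decomposition of $\QQ/\ZZ$ shows the following.
\begin{itemize}
\item The point $x+\sum_pt_p$ lies in $U_N$ if and only if every $x+t_p$ does.
\item The point $x+t_p$ lies in $U_N$ for all $t_p$ if $p^2\mid N$, and for all but one $t_p$ otherwise.
\end{itemize}

\begin{lem}\label{drop}
Let $P$ be a set of odd primes dividing $N$, let $p\in P$, and let $F$ be a $P$-relation on $U_N$. If each coset of $H_P$ contains at most $p-2$ points of $\supp F$, then $F$ is a $(P\setminus\{p\})$-relation.
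\end{lem}

\begin{proof}
A $(P\setminus\{p\})$-box in $U_N$ has at least $p-1$ translates under $\frac1p\ZZ/\ZZ$ which lie in $U_N$. They are pairwise disjoint and lie in one coset of $H_P$, so one of them misses $\supp F$. This translate and the given box together form a $P$-box.
\end{proof}

\subsection{Weights of maximal order}\label{maxorder}

Let $f$ and $g$ be weighted homogeneous singularities with the same zeta functions. For $0<x<\frac12$, let $\nu(x)$ be the number of weights of $f$ equal to $x$, minus the number of weights of $g$ equal to $x$. Extend $\nu$ to an odd function on $\QQ/\ZZ$. As the numbers of variables agree, $f$ and $g$ have the same weights if and only if $\nu=0$. Set
$$
\delta(k)=D_f(k)-D_g(k)=\frac12\sum_{x\in\QQ/\ZZ}\nu(x)B(kx).
$$
By Proposition \ref{data}, this periodic function vanishes at every $k\in\NN^*$ which is not silent.

Assume that $\nu\ne0$. We call $N$ a \textbf{maximal order} if it is maximal for divisibility among the orders of the points of $\supp\nu$. In that case $F=\nu|_{U_N}$ is a non-zero odd function.

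\begin{prop}\label{top}
Let $N$ be a maximal order. Let $M\subset\NN^*$ be a finite set such that every silent integer is a multiple of an element of $M$. Let $P$ be a set of odd primes dividing $N$. Suppose that every $a\in M$ with $a\mid N$ and $a\le N/3$ has a divisor in $P$. Then $F=\nu|_{U_N}$ is a $P$-relation.
\end{prop}

\begin{proof}
Expand $\delta(k)=\sum_{\theta\in\QQ/\ZZ}c(\theta)\ee(k\theta)$ as a finite Fourier series. For $x$ of order $m$ we have the classical formula
$$
B(kx)=\frac{i}{2m}\sum_{j=1}^{m-1}\cot\Bigl(\frac{\pi j}{m}\Bigr)\ee(kjx).
$$
Since $N$ is maximal, $c(\theta)=0$ whenever the order of $\theta$ is a proper multiple of $N$. For the same reason $c|_{U_N}=KF$, where
$$
(KF)(\theta)=\frac{i}{4N}\sum_{j\in(\ZZ/N\ZZ)^*}\cot\Bigl(\frac{\pi j}{N}\Bigr)F(j^{-1}\theta).
$$
The odd Dirichlet characters $\chi$ modulo $N$ form a basis of the odd functions on $U_N\simeq(\ZZ/N\ZZ)^*$, and they are eigenvectors of $K$. The eigenvalues are non-zero, because
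$$
\sum_{j}\chi(j)\cot\Bigl(\frac{\pi j}N\Bigr)=\frac{2N}{\pi}L(1,\chi)\ne0.
$$
So $K$ is invertible on odd functions. The subspace of odd $P$-relations is stable under $(\ZZ/N\ZZ)^*$, hence under $K$, and hence under $K^{-1}$. It therefore suffices to prove that $c|_{U_N}$ is a $P$-relation.

For each $a\in M$ which does not divide $N$, choose a prime power which divides $a$ but not $N$. Keep only the smallest chosen power of each prime, and call the resulting set $Q$. The function
$$
\delta'(k)=\delta(k)\prod_{\ell\in Q}\bigl(1-\ee(-k/\ell)\bigr)
$$
vanishes unless $k$ is a multiple of some $a\in M$ with $a\mid N$. Its Fourier coefficients are
$$
c'(\theta)=\sum_{I\subset Q}(-1)^{|I|}c\Bigl(\theta+\sum_{\ell\in I}\frac1\ell\Bigr).
$$
If $\theta\in U_N$ and $I\ne\emptyset$, the order of $\theta+\sum_{\ell\in I}1/\ell$ is a proper multiple of $N$. Hence $c'=c$ on $U_N$.

Suppose that $P\ne\emptyset$. Then every $a\in M$ dividing $N$ has a divisor in $P$, including $a=N$ and $a=N/2$. Thus
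$$
\delta'(k)\prod_{p\in P}\bigl(1-\ee(-kt_p)\bigr)=0
$$
for all $k$ and all $t_p\in\frac1p\ZZ/\ZZ$. Taking Fourier coefficients, we see that $c'$ is a $P$-relation, and so is $c|_{U_N}$.

Suppose that $P=\emptyset$. Then $\delta'(k)=0$ unless $N\mid 2k$, so $c'$ is invariant under translation by $2/N$. For $\theta\in U_N$ this gives $c(\theta)=c(-\theta)$. Since $c$ is odd, $c|_{U_N}=0$.
\end{proof}

By Lemma \ref{silent}(1), we can always take for $M$ the set of odd orders of weights of $f$. This gives the following.

\begin{cor}\label{allprimes}
The function $\nu|_{U_N}$ is a $P$-relation, where $P$ is the set of all odd primes dividing $N$.
\end{cor}

\subsection{Relations in a short arc}

A \textbf{$P$-grid} is a subset of $\RR/\ZZ$ of the form
$$
\Bigl\{\theta+\sum_{p\in P}\frac{y_p}p:\ 1\le y_p\le p-1\Bigr\}.
$$
The coordinates $y_p$ of a point of the grid are unique. If the primes in $P$ divide $N$, then every point of $U_N$ lies in a $P$-grid contained in $U_N$.

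\begin{lem}\label{degree}
Let $F$ be a non-zero $P$-relation on a $P$-grid. If $\supp F$ lies in an arc of length $\varepsilon<1$, then
$$
\varepsilon\ge\prod_{p\in P}\Bigl(1-\frac2p\Bigr).
$$
\end{lem}

\begin{proof}
Let $L=\prod_{p\in P}p$. Regard $F$ as a function of $y=(y_p)$, and set
$$
\Phi(k)=\sum_yF(y)\prod_{p\in P}\bigl(1-\ee(y_p/p)\bigr)\,\ee(ky_p/p).
$$
If $k\not\equiv0,-1$ modulo $p$, the factor indexed by $p$ has sum zero over $1\le y_p\le p-1$. If this holds for all $p\in P$, then $\Phi(k)$ is a linear combination of alternating sums of $F$ over $P$-boxes, so it is zero. Thus $\Phi$ vanishes on at least $\prod_p(p-2)$ residue classes modulo $L$.

On the support of $F$ we can write $\sum_py_p/p\equiv(r+j(y))/L$ modulo $1$, where $r$ is a fixed integer and the $j(y)$ are distinct integers in $[0,\varepsilon L]$. Hence $\Phi(k)=\ee(kr/L)\Psi(\ee(k/L))$ for a non-zero polynomial $\Psi$ of degree at most $\varepsilon L$. Counting the roots of $\Psi$ gives $\varepsilon L\ge\prod_p(p-2)$.
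\end{proof}

By Mertens' theorem, there is an absolute constant $\kappa>0$ such that
\begin{equation}\label{mertens}
\prod_{p\in P}\Bigl(1-\frac2p\Bigr)\ge\frac{3\kappa}{(\log\max P)^2}
\end{equation}
for every non-empty finite set $P$ of odd primes. We have no control on the primes in Corollary \ref{allprimes}, so we need an estimate which does not involve $P$.

\begin{prop}\label{short}
There is an absolute constant $c_0>0$ with the following property. Let $F$ be a non-zero $P$-relation on a $P$-grid, and let $A\ge12$ satisfy $\sum_{x\in\supp F}\|x\|\le A$. Then some $x\in\supp F$ satisfies
$$
\|x\|>\frac{c_0}{(\log\log A)^2}.
$$
\end{prop}

\begin{proof}
Put $\eta=c_0/(\log\log A)^2$. If $c_0$ is small enough, then $\eta<1/15$, and for $0<\tau\le\eta$ the number $\exp(\frac12\sqrt{\kappa/\tau})$ is at least $4/\tau^2$ and at least $\log A$. Since $\log_2(2A/\tau)\le(2\log A)/\tau$, we obtain
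\begin{equation}\label{choice}
\log_2(2A/\tau)\,\exp\bigl(-\sqrt{\kappa/\tau}\bigr)\le\tau/2\qquad\textrm{for }0<\tau\le\eta.
\end{equation}

Suppose that $\|x\|\le\eta$ on $\supp F$. We shall remove the primes one by one, starting from the largest. Let $\rho_s(x)$ denote the distance from $x$ to the arc $[-s,0]$, and put $\eta_j=\min\{\eta,2^{-j}A\}$. We claim that for every $j\ge0$ there are a set $P_j\subset P$ with $|P_j|\le|P|-j$, a non-zero $P_j$-relation $F_j$ on a $P_j$-grid, and a number $s_j\ge0$ such that:
\begin{enumerate}
\item[(i)] $\rho_{s_j}\le\eta$ on $\supp F_j$, and $\sum_{x\in\supp F_j}\rho_{s_j}(x)\le2^{-j}A$;
\item[(ii)] $s_j\le\eta_j$, and $s_j\le j/p$ for every $p\in P_j$.
\end{enumerate}
This is absurd for $j>|P|$, so the claim proves the proposition.

For $j=0$, take $F_0=F$ and $s_0=0$. Suppose that the claim holds for $j$, and choose the data with $|P_j|$ minimal. Since $F_j\ne0$, the set $P_j$ is not empty. Let $p=\max P_j$ and $P'=P_j\setminus\{p\}$. By (i) and (ii), the support of $F_j$ lies in an arc of length $s_j+2\eta_j\le3\eta_j<1/5$. Lemma \ref{degree} and \eqref{mertens} give
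\begin{equation}\label{pbig}
p\ge7\qquad\textrm{and}\qquad p\ge\exp\sqrt{\kappa/\eta_j}.
\end{equation}

The grid is the disjoint union of $P'$-grids $G_l=G'+l/p$, for $1\le l\le p-1$. Define $\varphi_l(x)=F_j(x+l/p)$ on $G'$. Every difference $\varphi_l-\varphi_{l'}$ is a $P'$-relation. If one of the $\varphi_l$ were zero, they would all be $P'$-relations, and the restriction of $F_j$ to a suitable $G_l$ would contradict the minimality of $|P_j|$. So none of them is zero.

Two points of $\supp F_j$ cannot differ by $(p-3)/(2p)$, because this number lies between $1/5$ and $1/2$. It follows that
$$
\varphi_1\ne\varphi_{(p-1)/2}\qquad\textrm{and}\qquad\varphi_{(p+1)/2}\ne\varphi_{p-1}.
$$
Hence there are two disjoint pairs $\{l,l+1\}$ with $\varphi_l\ne\varphi_{l+1}$. For one of them, the points of $G_l\cup G_{l+1}$ contribute at most half of the sum in (i). With this $l$, put
$$
P_{j+1}=P',\qquad s_{j+1}=s_j+\frac1p,\qquad
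F_{j+1}(x)=F_j(x)-F_j\Bigl(x+\frac1p\Bigr)\quad(x\in G_l).
$$
Then $F_{j+1}$ is a non-zero $P'$-relation. If $x\in\supp F_{j+1}$, then $x$ or $x+1/p$ lies in $\supp F_j$. Moreover
$$
\rho_{s_{j+1}}(x)\le\min\{\rho_{s_j}(x),\ \rho_{s_j}(x+1/p)\}.
$$
So (i) holds for $j+1$.

Finally, $s_{j+1}\le(j+1)/p$, which gives the second half of (ii). As $\eta_j\le2^{-j}A$, we have $j+1\le\log_2(2A/\eta_j)$. Hence \eqref{pbig} and \eqref{choice} give $s_{j+1}\le\eta_j/2\le\eta_{j+1}$. This completes the induction.
\end{proof}

\section{Recovering the weights}\label{reco}

We apply these estimates first to arbitrary weights, then to the weights of convenient polynomials, and finally to three variables. We keep the notation $\nu$, $\delta$, $N$ and $F$ of section \ref{maxorder}.

\subsection{Any number of variables}

\begin{thm}\label{main}
There is an absolute constant $c>0$ with the following property. Let $f$ and $g$ be weighted homogeneous singularities with the same zeta functions, and let $\sigma$ be their common sum of weights. If their weights larger than
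$$
\frac{c}{(\log\log(\sigma+3))^2}
$$
coincide, then all their weights coincide.
\end{thm}

\begin{proof}
Put $A=4(\sigma+3)$. The ratio $\log\log A/\log\log(\sigma+3)$ is bounded for $\sigma>0$. So we can choose an absolute constant $c$ for which the number in the statement is at most $c_0/(\log\log A)^2$.

Suppose that $\nu\ne0$, and let $N$ be a maximal order. By Corollary \ref{allprimes}, the restriction of $\nu$ to a suitable $P$-grid in $U_N$ is a non-zero $P$-relation. Every point of $\supp\nu$ has the form $\pm q$, where $q$ is a weight of $f$ or of $g$. Hence $\sum_{x\in\supp\nu}\|x\|\le4\sigma\le A$. By hypothesis, $\|x\|\le c_0/(\log\log A)^2$ on $\supp\nu$. This contradicts Proposition \ref{short}.
\end{proof}

\begin{cor}\label{mult}
There are absolute constants $C$ and $\sigma_0>0$ such that two weighted homogeneous singularities $f$ and $g$ with the same zeta functions have the same weights in each of the following cases:
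\begin{enumerate}
\item the multiplicity of $f$ is at least $C(\log\log(\sigma+3))^2$;
\item $\sigma\le\sigma_0$.
\end{enumerate}
\end{cor}

\begin{proof}
The two polynomials have the same multiplicity $m$. All their weights are smaller than $1/(m-1)$ by Lemma \ref{parent}, and they are at most $\sigma$. For suitable $C$ and $\sigma_0$, no weight exceeds the bound of Theorem \ref{main}.
\end{proof}

\subsection{Convenient polynomials}

When the weights are inverses of integers, no condition on the multiplicity is needed. By Remark \ref{conv}, the next statement contains the theorems of \cite{FF} and \cite{Cam2} on singular polynomials.

\begin{thm}\label{unit}
Let $f$ and $g$ be weighted homogeneous singularities all of whose weights are inverses of integers. If they have the same zeta functions, then they have the same weights.
\end{thm}

\begin{proof}
Suppose that $\nu\ne0$, and let $N$ be any maximal order. Then $\supp F=\{\pm1/N\}$. We apply Corollary \ref{allprimes} and remove the primes $p\ge5$ by Lemma \ref{drop}. We find that $3\mid N$ and that $F$ is a $\{3\}$-relation. Hence $F$ takes the value $F(1/N)$ at two points of $U_N$ at least. This is impossible, since $F(-1/N)=-F(1/N)\ne0$.
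\end{proof}

\subsection{Three variables}

Let $f$ and $g$ be weighted homogeneous singularities in three variables, with the same zeta functions and different weights. Fix a maximal order $N$.

For $h\in\{f,g\}$, let $r(h)$ be the number of weights of $h$ of order $N$. Let $M(h)$ be the set of odd divisors $a\le N/3$ of $N$ such that $1/a$ is a weight of $h$. Thus $r(h)+|M(h)|\le3$.

By Lemma \ref{silent}(2), a silent integer is a multiple either of an odd $a$ such that $1/a$ is a weight of $h$, or of the least common denominator of the weights of $h$. If $r(h)\ge1$, this denominator is a multiple of $N$. So Proposition \ref{top} gives the following.
\begin{itemize}
\item[$(*)$] If $r(h)\ge1$, and if $P$ is a set of odd primes dividing $N$ which contains a divisor of each element of $M(h)$, then $F$ is a $P$-relation.
\end{itemize}
In particular, $r(h)\ge1$ implies $M(h)\ne\emptyset$, so that always $r(h)\le2$. A point where $F>0$ is a weight of $f$ or the opposite of a weight of $g$. Hence there are at most four such points: two in $(0,\frac12)$ and two in $(\frac12,1)$.

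\begin{lem}\label{oneprime}
There is exactly one odd prime $p$ dividing $N$ for which $F$ is a $\{p\}$-relation, and it is $3$ or $5$. If $r(h)\ge1$ and $M(h)=\{a\}$, then $a$ is a power of $p$.
\end{lem}

\begin{proof}
If $F$ is a $\{p\}$-relation, it is positive at $p-1$ points at least, so $p\le5$. If it were both a $\{3\}$-relation and a $\{5\}$-relation, with $15\mid N$, it would be positive at eight points at least. This proves uniqueness. Together with $(*)$, it also proves the last assertion, and existence in that situation.

In the remaining case, each $h$ satisfies either $r(h)=0$, or $r(h)=1$ and $|M(h)|=2$. So $\supp F$ has at most four points. By $(*)$ and Lemma \ref{drop}, $F$ is a $P$-relation for a set $P\subset\{3,5\}$ of divisors of $N$. We can also remove $5$, and conclude, unless $\supp F$ consists of four points in one coset of $\frac1{15}\ZZ/\ZZ$.

In that case the coset contains two opposite points of order $N$, so $N\mid30$. Moreover $r(f)=r(g)=1$, and therefore $M(f)=M(g)=\{3,5\}$. Then $f$ and $g$ share two weights. As the sums agree, they share the third, which is a contradiction.
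\end{proof}

Choose a coset of $\frac1p\ZZ/\ZZ$ which meets $\supp F$. It is different from its opposite, because $F$ is odd. Replacing it by its opposite, and exchanging $f$ and $g$, if necessary, we may assume that
\begin{equation}\label{coset}
F>0\ \textrm{ on }\ U_N\cap\Bigl(\theta+\frac1p\ZZ\Bigr),\qquad\textrm{where }\ 0<\theta<\frac1{2p}.
\end{equation}
We shall use repeatedly that the parent of a weight $q\in(\frac13,\frac12)$ can only be $1-2q$.

\begin{lem}\label{five}
The prime $p$ is equal to $3$.
\end{lem}

\begin{proof}
Suppose that $p=5$. The set in \eqref{coset} has at least four points. So it has exactly two in $(0,\frac12)$ and two in $(\frac12,1)$. Hence $25\nmid N$ and $r(f)=r(g)=2$. By Lemma \ref{oneprime}, both $f$ and $g$ have the weight $\frac15$.

The other weights of $g$ are $\frac25-\theta$ and $\frac15-\theta$. Those of $f$ are two of the numbers $\theta$, $\theta+\frac15$, $\theta+\frac25$. Equality of the sums gives $4\theta\in\{0,\frac15,\frac25\}$. So $\theta=\frac1{20}$, and the weights of $f$ are $\frac15,\frac1{20},\frac9{20}$. But then $\frac9{20}$ has no parent.
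\end{proof}

\begin{lem}\label{nine}
The order $N$ is divisible by $9$.
\end{lem}

\begin{proof}
Suppose not. Then exactly two of the numbers $\theta$, $\frac13+\theta$, $\frac13-\theta$ have order $N$. By \eqref{coset}, the first two are weights of $f$, and the third is a weight of $g$, whenever they have order $N$.

Suppose first that $\theta$ and $\frac13+\theta$ have order $N$. The third weight of $f$ then has order at most $N/3$. The parent $\frac13-2\theta$ of $\frac13+\theta$ has order at least $N/2$, so it equals $\theta$. Hence $\theta=\frac19$ and $N=9$, which we have excluded. So $x'=\frac13-\theta$ has order $N$, and so does one number $x\in\{\theta,\frac13+\theta\}$. In particular $r(f),r(g)\ge1$.

We claim that $\frac13$ is a weight of both $f$ and $g$. If $|M(h)|=1$, this follows from Lemma \ref{oneprime}. Suppose that $|M(h)|=2$ and $3\notin M(h)$. By $(*)$, $F$ is a $P$-relation for a set $P$ of primes $\ge5$. Since $r(h)=1$, the support of $F$ has at most six points. Since $3\mid N$, opposite points of $U_N$ lie in different cosets of $H_P$. So each coset contains at most three points of the support, and Lemma \ref{drop} gives $F=0$. This proves the claim.

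Write the weights of $f$ and $g$ as $(\frac13,x,y)$ and $(\frac13,x',y')$, so that $x+y=x'+y'$. A weight in $(\frac16,\frac13)$ which has itself or $\frac13$ as a parent is one of $\frac14,\frac15,\frac29$. None of these has order divisible by $3$ but not by $9$. Hence the parent of $x'$ is $y'$, and $y'\ne\frac13$. Thus
$$
y'=1-b\bigl(\tfrac13-\theta\bigr)\qquad\textrm{with }\ b\in\{2,3,4,5\}.
$$

If $x=\frac13+\theta$, then $y=\frac13-2\theta$, and this gives $y'=\frac13$, a contradiction. So $x=\theta$ and $y=\frac{4-b}3+(b-2)\theta$. We examine the four values of $b$.
\begin{itemize}
\item If $b=2$, then $y=\frac23$, which is too large.
\item If $b=3$, then $y=\frac13+\theta$. Its parent $\frac13-2\theta$ must be $\theta$, so $\theta=\frac19$.
\item If $b=4$, then $y'>0$ gives $\frac1{12}<\theta<\frac16$. The weight $y=2\theta$ lies in $(\frac16,\frac13)$, and its order is divisible by $3$ but not by $9$. So its parent is $\theta$. Then $1/\theta$ is an odd integer, and $\theta\in\{\frac17,\frac19,\frac1{11}\}$.
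\item If $b=5$, then $y'>0$ gives $\frac2{15}<\theta<\frac16$, and $y=3\theta-\frac13$. Since $\theta$ has a parent, one of the numbers $1,\frac23,\frac43$ is an integer multiple of $\theta$. So $\theta\in\{\frac17,\frac4{27}\}$.
\end{itemize}
None of these values of $\theta$ has order divisible by $3$ but not by $9$. This contradiction proves the lemma.
\end{proof}

\begin{thm}\label{three}
Let $f$ and $g$ be weighted homogeneous singularities in three variables with the same zeta functions. Then either they have the same weights, or one has weights $(\frac19,\frac13,\frac49)$ and the other has weights $(\frac29,\frac13,\frac13)$.
\end{thm}

\begin{proof}
Suppose that the weights differ. By Lemmas \ref{five} and \ref{nine}, all three points of the coset in \eqref{coset} have order $N$. So $\theta$ and $\frac13+\theta$ are weights of $f$, and $\frac13-\theta$ is a weight of $g$. The third weight of $f$ has order at most $N/3$. Hence the parent $\frac13-2\theta$ of $\frac13+\theta$, which has order at least $N/2$, equals $\theta$.

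Thus $\theta=\frac19$ and $N=9$, and therefore $M(f)=M(g)=\{3\}$. The weights of $f$ are $\frac19,\frac13,\frac49$. Those of $g$ include $\frac29$ and $\frac13$, and their sum is $\frac89$.
\end{proof}

\section{Sharpness of the results}

We finish by showing that the exception in Theorem \ref{three} occurs, and that the bounds in Theorem \ref{main} and Corollary \ref{mult} have the correct doubly logarithmic size.

\begin{exam}
The polynomials
$$
f=x^9+xy^2+z^3\qquad\textrm{and}\qquad g=x^3+xy^3+z^3
$$
have isolated singularities, with weights $(\frac19,\frac49,\frac13)$ and $(\frac13,\frac29,\frac13)$. The multiples of $3$ are silent for both, by Example \ref{oddpower}. If $3\nmid k$, then $V_k=0$ for both, and
$$
\lfloor k/9\rfloor+\lfloor4k/9\rfloor=\lfloor k/3\rfloor+\lfloor2k/9\rfloor.
$$
Indeed, both sides take the values $0,0,1,2,3,3$ at $k=1,2,4,5,7,8$, and both increase by $5$ when $k$ increases by $9$. By Proposition \ref{formula}, $f$ and $g$ have the same zeta functions.
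\end{exam}

In the next statement, $\phi$ denotes Euler's function.

\begin{prop}\label{construct}
Let $m\ge3$, and let $L$ be an odd square-free integer with $\phi(L)\le L/(4m)$. Then there are weighted homogeneous singularities $f$ and $g$, in at most $L^5$ variables, with the same zeta functions and different weights, such that:
\begin{itemize}
\item their weights larger than $1/m$ coincide;
\item if every prime factor of $L$ is at least $m$, then their multiplicity is at least $m$.
\end{itemize}
Their singularities are isolated over $\CC$ as well.
\end{prop}

\begin{proof}
Let $H=\lfloor L/m\rfloor$, so that $H\ge4\phi(L)$. For $1\le w\le H$, put $w_1=w$ and perform the Euclidean divisions $L=a_iw_i+w_{i+1}$ until $w_{s+1}=0$. Then $w_1>\dots>w_s\ge1$ and $a_i\ge m$. The chain polynomial
$$
h_w=x_1^{a_1}x_2+\dots+x_{s-1}^{a_{s-1}}x_s+x_s^{a_s}
$$
has an isolated complex singularity, and its weights are $w_1/L,\dots,w_s/L$.

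Consider the linear equations
\begin{equation}\label{system}
\sum_{w=1}^H\lambda_w\,S_{h_w}(k)=0,
\end{equation}
for $k=L$ and for the integers $1\le k<L$ prime to $L$. There are $R=\phi(L)+1\le H/2$ equations, and their coefficients are integers between $0$ and $H^2$. Siegel's lemma \cite[Lemma 2.9.1]{BG} gives a non-zero integer solution with
$$
|\lambda_w|\le(H\cdot H^2)^{R/(H-R)}\le H^3.
$$
Since $S_{h_w}(k+L)=S_{h_w}(k)+S_{h_w}(L)$, equation \eqref{system} then holds for every $k$ prime to $L$.

Let $f$ be the sum, in disjoint sets of variables, of $\sum_{p\mid L}z_p^p$ and of $\lambda_w$ copies of $h_w$ for each $w$ with $\lambda_w>0$. Here $p$ runs over the prime factors of $L$. Define $g$ in the same way from $-\lambda$. Each of them has at most $H^5+L\le L^5$ variables, and the two listed properties are clear. If $w$ is the largest index with $\lambda_w\ne0$, the weight $w/L$ occurs a different number of times in $f$ and in $g$.

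If $k$ is not prime to $L$, it is silent for both polynomials by Example \ref{oddpower}. Otherwise $V_k=0$ for both, and $S_f(k)=S_g(k)$ by \eqref{system}. So $\xi_k(f)=\xi_k(g)$ for all $k$.
\end{proof}

\begin{thm}\label{sharp}
There is an absolute constant $C'$ such that, for every integer $m\ge3$, there are pairs of weighted homogeneous singularities with the same zeta functions and different weights, of each of the following kinds:
\begin{enumerate}
\item the weights larger than $1/m$ coincide, and $\sigma\le n\le\exp\exp(C'm)$;
\item the multiplicity is at least $m$, and $\sigma\le n\le\exp\exp(C'm\log m)$.
\end{enumerate}
In particular, the exponent $2$ in Theorem \ref{main} and in Corollary \ref{mult}(1) cannot be replaced by any number smaller than $1$.
\end{thm}

\begin{proof}
We apply Proposition \ref{construct}. For (1), let $L$ be the product of the odd primes up to $y$. By Mertens' theorem, $\phi(L)/L=O(1/\log y)$, so we may take $\log y=O(m)$. For (2), let $L$ be the product of the primes in $[m,y]$. Then $\phi(L)/L=O(\log m/\log y)$, so we may take $\log y=O(m\log m)$. In both cases $L\le4^y$.
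\end{proof}

\begin{rem}
The assumption that the singularity is isolated cannot be dropped, even for non-degenerate polynomials in three variables. The Cartan umbrella $f=z(x^2+y^2)+x^3$ and the polynomial $g=z(x^2+y^2)+x^4$ have weights $(\frac13,\frac13,\frac13)$ and $(\frac14,\frac14,\frac12)$. We have $g=f\circ\psi$, where
$$
\psi(x,y,z)=\Bigl(x,\ y,\ z+\frac{x^4-x^3}{x^2+y^2}\Bigr).
$$
The map $\psi$ extends to a semialgebraic arc-analytic homeomorphism, with Jacobian determinant $1$ outside the $z$-axis. So $f$ and $g$ are arc-analytically equivalent, and they have the same zeta functions by \cite[Theorem 7.11]{Cam1}.
\end{rem}

\end{document}
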